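\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\E}{{\sf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{{\cal G}}
\newcommand{\sub}{\subseteq}
\newcommand{\hp}{\hat p}

\title{\bf A short proof that subgraph counts in\\
sparse random graphs are uniform modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
DeMarco, Kahn and Redlich proved that, above the containment threshold,
the numbers of copies of distinct connected graphs $G_1,\ldots,G_k$ in
$G_{n,p}$ are jointly uniform modulo $q$, up to an exponentially small
error. We give a short proof with the same error term. Each nontrivial
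Fourier coefficient is shown to be at most the probability that an
auxiliary random graph contains no copy of one of the $G_i$, and
Janson's inequality does the rest.
\end{abstract}

\section{Introduction}

Throughout, $q>1$ is an integer and $\g=\{G_1,\ldots,G_k\}$ is a fixed
family of pairwise nonisomorphic connected graphs, each having an edge.
Let $\xi_i\in\ZZ_q$ be the residue of the number of copies (unlabeled,
not necessarily induced) of $G_i$ in the binomial random graph $G_{n,p}$,
and let $\xi=(\xi_1,\ldots,\xi_k)$. Distances between distributions are
in total variation.

In their work on first order logic with modular counting quantifiers,
Kolaitis and Kopparty \cite{kk} found the limiting law of $\xi$ for
dense random graphs.

\begin{theorem}\label{TKK}
For fixed $q$ and $p\in(0,1)$, the law of $\xi$ is within
$e^{-\Omega(n)}$ of the uniform law on $\ZZ_q^k$.
\end{theorem}

They asked what happens when $p\to0$, and DeMarco, Kahn and Redlich
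\cite{dkr} gave the answer. Write $v_F$ and $e_F$ for the numbers of
vertices and edges of a graph $F$. With $F$ ranging over the subgraphs of
members of $\g$ that have at least one vertex, put
\[
m=\max_F e_F/v_F,\qquad \Phi(n,p)=\min_F n^{v_F}p^{e_F}.
\]
Thus $n^{-1/m}$ is the threshold for $G_{n,p}$ to contain all the $G_i$,
and $\Phi(n,p)\to\infty$ when $p=\omega(n^{-1/m})$.

\begin{theorem}\label{MT}
Fix $q$, and let $p=\omega(n^{-1/m})$ be bounded away from $1$. Then the
law of $\xi$ is within $\exp[-\Omega(\Phi(n,p))]$ of the uniform law on
$\ZZ_q^k$.
\end{theorem}

\noindent
(The upper restriction on $p$ is implicit in \cite{dkr}, where the proof
uses $G_{n,2p}$ and so takes $p\le1/2$. Some restriction is needed, since
$\xi$ is constant when $p=1$.)

The purpose of this note is to give a simpler proof of Theorem~\ref{MT}.
We show that there is an $\eps=\eps(q,\g)>0$ such that, for all
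$n\ge\max_i v_{G_i}$, $p\in(0,1)$ and $a\in\ZZ_q^k$,
\begin{equation}\label{main}
|\Pr(\xi=a)-q^{-k}|\le\exp[-\eps\,\Phi(n,\hp)],
\qquad\mbox{where }\hp=\min\{p,1-p\}.
\end{equation}
If $p$ is bounded away from $1$, then $\hp=\Theta(p)$ and so
$\Phi(n,\hp)=\Theta(\Phi(n,p))$. Summing \eqref{main} over $a$ therefore
gives Theorem~\ref{MT}, and with it Theorem~\ref{TKK}.

\medskip
The proof in \cite{dkr} has two substantial ingredients. One is a bound
on the bias of polynomials, quoted from \cite{kk}, where it is proved by
developing Gowers norms for general measures. The other is the existence
of $\Omega(\Phi)$ vertex-disjoint copies of each $G_i$, outside an event
of probability $\exp[-\Omega(\Phi)]$. This is obtained by combining the
second moment method, Markov's inequality, Tur\'an's theorem and
Talagrand's inequality.

Here the first ingredient is replaced by a direct induction of a few
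lines, and the second is not needed. A maximal family of $r$ disjoint
copies of a graph $H$ bounds the bias by $\theta^r$, for a constant
$\theta<1$. Instead of showing that $r$ is large, we read $\theta^r$ as
the probability that a random set of vertices misses the whole family.
When that happens, maximality says that the set spans no copy of $H$. So
the bias is at most the probability of seeing no copy of $H$, which is
just what Janson's inequality estimates.

We keep from \cite{kk} the passage to Fourier coefficients and the use of
disjoint copies of a largest $G_i$, and from \cite{dkr} the idea of
generating $G_{n,p}$ in two steps. The induction is a version of the
Cauchy--Schwarz argument of Babai, Nisan and Szegedy \cite{bns} (see also
\cite{vw}). The random deletion of vertices is in the spirit of the
sprinkling inequality of percolation theory \cite{accfr}, and Janson's
inequality has been applied to disjoint families before; see e.g.\
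\cite[Corollary 2.3]{ams}.

\section{Proof}\label{Proof}

We use two lemmas. The first, which is the only result we quote, is
Janson's inequality \cite[Theorem 2.14]{JLR}.

\begin{lemma}\label{janson}
Let $R$ be a random subset of a finite set, with elements included
independently and with positive (not necessarily equal) probabilities.
For nonempty subsets $S_1,\ldots,S_N$, put
\[
\mu=\sum_i\Pr(S_i\sub R),\qquad
\Delta=\sum_{(i,j):\,S_i\cap S_j\ne\emptyset}\Pr(S_i\cup S_j\sub R),
\]
the second sum including the pairs with $i=j$. Then the probability that
$R$ contains no $S_i$ is at most $\exp[-\mu^2/(2\Delta)]$.
\end{lemma}

For the second, let $\zeta=e^{2\pi{\rm i}/q}$ and, for $d\ge1$, let
$\theta_d=\cos(\pi/(2^dq))\in(0,1)$.

\begin{lemma}\label{bias}
Let $Q$ be a multilinear polynomial over $\ZZ_q$ of degree at most $d$.
Suppose it has exactly $r\ge0$ nonzero terms of degree $d$, no two of
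which share a variable. If the variables are independent and uniform on
$\{0,1\}$, then $|\E\,\zeta^Q|\le\theta_d^{\,r}$.
\end{lemma}

\begin{proof}
For $d=1$, the left side is a product of $r$ factors
$|1+\zeta^a|/2=|\cos(\pi a/q)|\le\theta_1$, with $0<a<q$.

For $d>1$, pick one variable $y_j$ from each term of degree $d$, and let
$x$ denote the other variables. Then
$Q(x,y)=\sum_{j=1}^r a_jy_jM_j(x)+Q'(x,y)$, where $a_j\ne0$, the $M_j$ are
monomials of degree $d-1$ in disjoint sets of variables, and $\deg Q'<d$.
With $y'$ an independent copy of $y$, Cauchy--Schwarz gives
\[
|\E\,\zeta^Q|^2\le\E_x\big|\E_y\,\zeta^{Q(x,y)}\big|^2
=\E_{y,y'}\E_x\,\zeta^{Q(x,y)-Q(x,y')}.
\]
Fix $y$ and $y'$. The terms of $Q'$ that involve no $y_j$ cancel in the
exponent, and its other terms have degree at most $d-2$ in $x$. So the
exponent has degree at most $d-1$ in $x$, and its terms of degree $d-1$
are the $\pm a_jM_j(x)$ with $y_j\ne y_j'$. By induction and the
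half-angle formula,
\[
|\E\,\zeta^Q|^2\le\E\,\theta_{d-1}^{\,|\{j:\,y_j\ne y'_j\}|}
=\Big(\frac{1+\theta_{d-1}}2\Big)^r=\theta_d^{\,2r}.\qedhere
\]
\end{proof}

\medskip\noindent
{\em Proof of Theorem \ref{MT}.}
We prove \eqref{main}, writing $\Phi$ for $\Phi(n,\hp)$. Since
\[
\Pr(\xi=a)-q^{-k}
=q^{-k}\sum_{0\ne c\in\ZZ_q^k}\zeta^{-c\cdot a}\,\E\,\zeta^{c\cdot\xi},
\]
it suffices to show that $|\E\,\zeta^{c\cdot\xi}|\le e^{-\eps\Phi}$ for
each $c\ne0$. Among the $G_i$ with $c_i\ne0$, let $H=G_\ell$ be one with
the most edges. Put $h=v_H$ and $d=e_H$, and define $\delta\in(0,1)$ by
$(1-\delta)^h=\theta_d$. Let $\Gamma$ be distributed as $G_{n,2\hp}$, and
let $U$ contain each vertex with probability $\delta$, all choices being
independent.

\begin{proposition}\label{compare}
$|\E\,\zeta^{c\cdot\xi}|\le\Pr(\Gamma[U]\mbox{ contains no copy of }H)$.
\end{proposition}

\begin{proof}
Generate the edge indicators $z_e$ of $G_{n,p}$ by tossing a fair coin
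for each $e\in E(\Gamma)$, and setting all other $z_e$ to $0$ if
$p\le1/2$ and to $1$ if $p>1/2$. We have
\[
c\cdot\xi=\sum_{i:\,c_i\ne0}c_i\sum_{G_i\cong A\sub K_n}\
\prod_{e\in E(A)}z_e .
\]
Condition on $\Gamma$, and choose a maximal family $A_1,\ldots,A_r$ of
vertex-disjoint copies of $H$ in $\Gamma$. Now fix the $z_e$ for all $e$
outside these copies. This leaves $c\cdot\xi$ a polynomial of degree at
most $d$ in the remaining fair coins. A graph $A$ in the sum contributes
a term of degree $d$ only if it has $d$ edges, all in $\bigcup_jA_j$;
being connected, it is then one of the $A_j$. So the terms of degree $d$
are exactly $c_\ell\prod_{e\in E(A_j)}z_e$ for $1\le j\le r$.
Applying Lemma~\ref{bias}, and averaging over the fixed $z_e$, we get
\begin{equation}\label{key}
\big|\E[\zeta^{c\cdot\xi}\mid\Gamma]\big|\le\theta_d^{\,r}
=(1-\delta)^{hr}=\Pr(U\mbox{ misses every }A_j\mid\Gamma).
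\end{equation}
By maximality, if $U$ misses every $A_j$ then $\Gamma[U]$ contains no
copy of $H$. Now average over $\Gamma$.
\end{proof}

It remains to apply Lemma~\ref{janson} to $R=U\cup E(\Gamma)$ and the
sets $V(A)\cup E(A)$, where $A$ runs over the $N$ copies of $H$ in $K_n$.
Each of these sets lies in $R$ with probability $w=\delta^h(2\hp)^d$, so
$\mu=Nw$. The sets of two copies $A,B$ meet exactly when
$S=V(A)\cap V(B)$ is nonempty. In that case the common edges of $A$ and
$B$ lie in $A[S]$, so the probability that both sets lie in $R$ is at
most
\[
w^2\delta^{-|S|}\hp^{\,-e_{A[S]}}\le w^2(n/\delta)^{|S|}/\Phi,
\]
by the definition of $\Phi$. By symmetry, a given $S$ is contained in
$V(B)$ for at most $N(h/n)^{|S|}$ copies $B$. Summing over $A$ and
$S\sub V(A)$ gives $\Delta\le\mu^2(1+h/\delta)^h/\Phi$, whence
\begin{equation}\label{free}
\Pr(\Gamma[U]\mbox{ contains no copy of }H)
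\le\exp\Big[-\frac{\Phi}{2(1+h/\delta)^h}\Big].
\end{equation}
With Proposition~\ref{compare} this proves \eqref{main}, where $\eps$ is
the least value of $\frac12(1+h/\delta)^{-h}$ over $H\in\g$.\qed

\section{Discussion}\label{Discussion}

The argument also allows the modulus to grow. The proof of \eqref{free}
is valid for every $\delta\in(0,1)$, and for $\delta=1/2$ it shows that
$\E\,2^{-hr}\le\exp[-\Omega(\Phi)]$, with a constant depending only on
$H$. Write $\theta_d=2^{-h\gamma}$, so that $0<\gamma<1$ and
$\gamma=\Omega(q^{-2})$. The first inequality in \eqref{key} and the
concavity of $t\mapsto t^\gamma$ give
\[
|\E\,\zeta^{c\cdot\xi}|\le\E\,\theta_d^{\,r}\le(\E\,2^{-hr})^\gamma
\le\exp[-\Omega(\Phi/q^2)].
\]
Hence $\xi$ is asymptotically uniform whenever $q^2\log q=o(\Phi)$.
Growing moduli were considered for triangles in $G_{n,1/2}$ in
\cite{lmp}. For a single clique, local limit theorems \cite{gk,chz}
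describe the count itself, at the price of much more work and a larger
error term.

\medskip
Little is concealed in Lemma~\ref{janson}. For completeness we recall its
standard derivation from Harris' inequality (an increasing and a
decreasing event in a product space are negatively correlated), which
goes back to Boppana and Spencer \cite{bs}. Mark each index independently
with probability $\lambda=\mu/\Delta\le1$, and let $B_i$ be the event
that $i$ is marked and $S_i\sub R$. We may assume that with positive
probability no $B_i$ occurs. Given $i$, let $C$ be the event that no
$B_j$ with $j<i$ and $S_j\cap S_i=\emptyset$ occurs, and let $\sum'$ run
over the other $j<i$. Then
\begin{align*}
\Pr(B_i\mid\overline B_1\cdots\overline B_{i-1})
&\ge\Pr(B_i\mid C)-{\sum}'\Pr(B_iB_j\mid C)\\
&\ge\Pr(B_i)-{\sum}'\Pr(B_iB_j),
\end{align*}
the last step by independence and Harris' inequality. So the probability
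that no $B_i$ occurs is at most
$\exp[-\lambda\mu+\lambda^2\Delta/2]=\exp[-\mu^2/(2\Delta)]$.

\medskip
Finally, DeMarco, Kahn and Redlich asked for a proof of Theorem~\ref{MT}
from first principles that avoids generalized inner product polynomials.
The present proof meets the first requirement, resting only on the
inequalities of Cauchy--Schwarz and Harris. It does not meet the second,
since the top-degree part of $Q$ in Lemma~\ref{bias} is such a
polynomial. We do not know whether the exponential error term can be
reached without them.

\begin{thebibliography}{12}

\bibitem{accfr}
M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and L. Russo,
On a sharp transition from area law to perimeter law in a system of
random surfaces, {\em Comm. Math. Phys.} {\bf 92} (1983), 19--69.

\bibitem{ams}
Y. Alon, P. Morris and W. Samotij,
Two-round Ramsey games on random graphs, arXiv:2305.02725.

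\bibitem{bns}
L. Babai, N. Nisan and M. Szegedy,
Multiparty protocols, pseudorandom generators for logspace, and
time-space trade-offs,
{\em J. Comput. System Sci.} {\bf 45} (1992), 204--232.

\bibitem{bs}
R. Boppana and J. Spencer,
A useful elementary correlation inequality,
{\em J. Combin. Theory Ser. A} {\bf 50} (1989), 305--307.

\bibitem{chz}
A. Cohen Antonir, I. Hoshen and M. Zhukovskii,
A local central limit theorem for clique counts in sparse random graphs,
arXiv:2608.16882.

\bibitem{dkr}
B. DeMarco, J. Kahn and A. Redlich,
Modular statistics for subgraph counts in sparse random graphs,
{\em Electron. J. Combin.} {\bf 22}(1) (2015), \#P1.37.

\bibitem{gk}
J. Gilmer and S. Kopparty,
A local central limit theorem for the number of triangles in a random
graph, arXiv:1412.0257.

\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski,
{\em Random Graphs}, Wiley, 2000.

\bibitem{kk}
P. G. Kolaitis and S. Kopparty,
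Random graphs and the parity quantifier,
{\em J. ACM} {\bf 60}(5) (2013), Article 37.

\bibitem{lmp}
M. Loebl, J. Matou\v{s}ek and O. Pangr\'ac,
Triangles in random graphs,
{\em Discrete Math.} {\bf 289} (2004), 181--185.

\bibitem{vw}
E. Viola and A. Wigderson,
Norms, XOR lemmas, and lower bounds for polynomials and protocols,
{\em Theory Comput.} {\bf 4} (2008), 137--168.

\end{thebibliography}
\end{document}
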